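# A Short Proof that Fine Broadcast Protocols Can Be Learned

Claude

*Autonomous unpublished manuscript*

## Abstract

Fine broadcast protocols model distributed systems with an arbitrary number of processes, under the assumptions that no state is hidden and that a cutoff exists. The main positive theorem of Fisman, Izsak and Jacobs says that these protocols can be learned from examples. One algorithm infers a consistent protocol from any realizable sample, and it returns a minimal equivalent protocol once the sample contains a characteristic set of the target. We give a short, self-contained proof from two elementary facts: a cutoff can be tested by adding one process, and two finite systems that differ do so on a short word. Our characteristic set is not the original one, and the change is necessary. Two protocols with two states each show that the originally prescribed sample is not characteristic for any algorithm.

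## 1 Introduction

The study of learning automata from examples goes back to Gold (1967, 1978) and Angluin (1987). It has since reached concurrent models, such as communicating automata (Bollig et al. 2010) and negotiations (Muscholl and Walukiewicz 2022), in which the number of processes is fixed.

*Broadcast protocols* (BPs) describe a system for every number of processes at once (Emerson and Namjoshi 1998; Esparza et al. 1999). Fisman, Izsak and Jacobs (2024), henceforth FIJ, began the study of learning them. They consider *fine* BPs, in which every state sends some action and the language stops growing beyond some number of processes, called a *cutoff*. The learner is not told the cutoff. Their approach was later implemented in the tool LeoParDS (Izsak et al. 2024).

This paper concerns their main positive result, the first theorem of their §5. It associates a sample with each minimal fine BP, and asserts that one inference algorithm recovers a minimal equivalent BP from every consistent extension of that sample. Their argument combines a logical encoding of executions, an apartness relation on actions, a covering property of exploration trees, and a correspondence between the states of equivalent minimal BPs. We know of no other proof. Their three hardness results are separate, and we do not treat them.

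Our proof needs none of these ingredients. Over a given set of actions there are only finitely many BPs without hidden states. A finite sample forces any of them that is no larger than the target to agree with the target up to one process beyond its cutoff. This forces agreement for all numbers of processes. We obtain the same conclusion as FIJ, for the same class and with the same information given to the learner. Like theirs, our theorem makes no claim of efficiency.

**We change the sample, because the theorem is false for the sample FIJ prescribe.** They explore a branch until a configuration repeats, and then for one more action. We explore to an explicit depth instead, and we prove that their rule does not suffice for any learner.

The method is classical. Searching for a consistent hypothesis is Gold's (1967) identification by enumeration. Excluding finitely many rivals by examples is the idea of a teaching set (Goldman and Kearns 1995); see ten Cate et al. (2026) for its relation to characteristic sets. Lem. 3.1 repackages the monotonicity and step-by-step progress observations of FIJ, and Lem. 3.2 is the standard product argument (cf. Moore 1956). Both are proved here. Our counterexample uses the known principle that the union of two characteristic sets must distinguish their targets (Goldman and Mathias 1996; de la Higuera 1997).

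We prove the two lemmas in §3, give the algorithm in §4, and complete the proof in §5. The counterexample is in §6, and the proof does not depend on it.

## 2 Preliminaries

### 2.1 Broadcast Protocols

We use the model of FIJ. A BP $B$ has a finite set of states $S$, an initial state $s_0$, and a finite set of actions $A$. Each action $a$ has one *sending transition*, from a state $f^{\mathsf{st}}(a)$ to a state $f^{!!}(a)$, and a *response* function $f^{??}_a:S\to S$. A state is *hidden* if no action is sent from it. Throughout, BPs have no hidden states, so $|S|\le |A|$.

A *configuration* of the $n$-process system $B^n$ is a vector $\mathbf q\in\mathbb N^S$ whose entries sum to $n$. There are at most $(n+1)^{|S|}$ configurations. A state $s$ is *lit* in $\mathbf q$ if $\mathbf q[s]\ge1$. Let $\mathbf u_s$ be the unit vector of $s$, and let $\mathbf M_a$ be the linear map sending each $\mathbf u_s$ to $\mathbf u_{f^{??}_a(s)}$. An action $a$ is *enabled* in $\mathbf q$ if $f^{\mathsf{st}}(a)$ is lit. In that case one process sends, all others respond, and the next configuration is
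$$\mathbf M_a\big(\mathbf q-\mathbf u_{f^{\mathsf{st}}(a)}\big)+\mathbf u_{f^{!!}(a)}.$$

A word $w$ is *feasible* in $B^n$ if its actions can be executed in order from $n\mathbf u_{s_0}$. We then write $B^n(w)$ for the configuration reached. A word containing a letter outside $A$ is infeasible. The feasible words form a prefix-closed language $L(B^n)$, and $L(B)=\bigcup_n L(B^n)$.

A number $c$ is a *cutoff* of $B$ if $L(B^n)=L(B^c)$ for all $n\ge c$, and $B$ is *fine* if it has a cutoff. Two BPs $B$ and $C$ are *equivalent* if $L(B)=L(C)$. A BP is *minimal* if no equivalent BP has fewer states.

### 2.2 Learning Problems

A *sample* is a finite set of triples $(w,n,\mathrm T)$ and $(w,n,\mathrm F)$, called *positive* and *negative*. It is *consistent* with $B$ if $w\in L(B^n)$ for its positive triples and $w\notin L(B^n)$ for its negative triples. Consistency with a given BP is decidable by simulation.

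**Problem 2.1 (Inference).** Find an algorithm that, on any sample consistent with some fine BP, outputs a fine BP consistent with that sample. We call it an *inference algorithm*.

**Problem 2.2 (Characteristic sets).** Find an inference algorithm, and compute from each minimal fine BP $B$ a sample $\mathcal S_B$ consistent with $B$, such that the following holds. On every sample $\mathcal S\supseteq\mathcal S_B$ consistent with $B$, the algorithm outputs a minimal BP equivalent to $B$. We then call $\mathcal S_B$ a *characteristic set*.

## 3 Two Properties of Broadcast Protocols

Processes that never send all follow the same path. Hence one spare process enables the same actions as any larger number of them.

**Lemma 3.1 (Cutoff test).** *For every BP $B$ and every $c$, we have $L(B^c)\subseteq L(B^{c+1})$. If equality holds, then $c$ is a cutoff of $B$ and $L(B)=L(B^c)$.*

*Proof.* Let $r(w)$ be the state reached from $s_0$ by following the responses along $w$. For $w\in L(B^c)$ and $j\ge1$, the word $w$ is feasible in $B^{c+j}$ and
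$$B^{c+j}(w)=B^c(w)+j\,\mathbf u_{r(w)}.\tag{1}$$
This follows by induction on $w$, since adding processes disables no action and $\mathbf M_a\mathbf u_{r(w)}=\mathbf u_{r(wa)}$. In particular, the languages $L(B^n)$ increase with $n$.

Assume $L(B^c)=L(B^{c+1})$, and suppose $wa$ is a shortest word in $L(B^{c+j})\setminus L(B^c)$. Then $w\in L(B^c)$. By (1), the same states are lit in $B^{c+j}(w)$ and in $B^{c+1}(w)$. So $wa\in L(B^{c+1})=L(B^c)$, a contradiction. ∎

For a fixed number of processes a BP is a finite deterministic system, so differences appear on short words.

**Lemma 3.2 (Short witnesses).** *Let $B$ and $C$ have at most $k$ states each. If $L(B^m)\ne L(C^n)$, then some word of length at most $(m+1)^k(n+1)^k$ belongs to exactly one of these languages. In particular, their equality is decidable.*

*Proof.* Let $wa$ be a shortest word in exactly one of the languages. Then $w$ is in both. The pairs $(B^m(u),C^n(u))$, for the $|w|+1$ prefixes $u$ of $w$, are distinct: otherwise, deleting the factor between two equal pairs would give a shorter such word. There are at most $(m+1)^k(n+1)^k$ pairs. ∎

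## 4 Inferring a Fine BP from a Sample

Given a sample $\mathcal S$, let $A_{\mathcal S}$ be the set of actions occurring in its positive triples. Let $N$ be the largest number of processes in its triples, or $0$ if it is empty. The algorithm $\mathfrak A$ has two steps.

1. Among the BPs with action set $A_{\mathcal S}$ that are consistent with $\mathcal S$, choose one, $C$, with the fewest states. If it exists and $L(C^N)=L(C^{N+1})$, return it.
2. Otherwise, enumerate all pairs $(D,m)$ of a BP and a natural number. Return $D$ for the first pair such that $D$ is consistent with $\mathcal S$ and $L(D^m)=L(D^{m+1})$.

**Theorem 4.1.** *$\mathfrak A$ is an inference algorithm for fine BPs.*

*Proof.* The BPs in step 1 have at most $|A_{\mathcal S}|$ states, so there are finitely many up to renaming states. All tests are decidable by Lem. 3.2. If a fine BP is consistent with $\mathcal S$, then this BP and its cutoff pass the test in step 2, so $\mathfrak A$ halts. The output is consistent with $\mathcal S$ by construction, and it is fine by Lem. 3.1. ∎

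## 5 Returning a Minimal Equivalent BP

We now give a sample on which $\mathfrak A$ succeeds already in step 1.

### 5.1 The Characteristic Set

Let $B$ be a fine BP with $k$ states and action set $A$. Find the least $c\ge1$ with $L(B^c)=L(B^{c+1})$, which is a cutoff by Lem. 3.1, and put $\ell=(c+2)^{2k}$. The sample $\mathcal S_B$ consists of all triples $(w,n,b)$ with
$$w\in A^*,\qquad |w|\le\ell,\qquad 1\le n\le c+1,$$
where $b=\mathrm T$ if $w\in L(B^n)$ and $b=\mathrm F$ otherwise. It is computable from $B$ by Lem. 3.2.

### 5.2 Proving that the Set Is Characteristic

We first check that the target, without its unused part, is a candidate in step 1.

**Lemma 5.1.** *If $\mathcal S\supseteq\mathcal S_B$ is consistent with $B$, then some BP with action set $A_{\mathcal S}$ and at most $k$ states is consistent with $\mathcal S$.*

*Proof.* Let $U$ be the set of states lit in some reachable configuration of some $B^n$, and let $A'$ be the set of actions sent from $U$. Delete all other states and actions, and redirect to $s_0$ every response that leaves $U$. No execution uses a deleted or redirected transition, so every $L(B^n)$ is unchanged. No remaining state is hidden.

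It remains to see that $A_{\mathcal S}=A'$. Feasible words use only actions in $A'$, so $A_{\mathcal S}\subseteq A'$. Conversely, each $a\in A'$ ends some word $wa\in L(B)=L(B^c)$. If $w$ is shortest, its execution repeats no configuration, so $|wa|\le(c+1)^k\le\ell$. Thus $(wa,c,\mathrm T)\in\mathcal S_B$. ∎

**Theorem 5.2 (Main theorem).** *Let $B$ be a fine BP, and let $\mathcal S\supseteq\mathcal S_B$ be a sample consistent with $B$. On $\mathcal S$, the inference algorithm $\mathfrak A$ returns a fine BP $C$ that has no more states than $B$ and satisfies $L(C^n)=L(B^n)$ for every $n$. In particular $L(C)=L(B)$, and if $B$ is minimal then so is $C$.*

*Proof.* By Lem. 5.1, step 1 chooses a BP $C$ with at most $k$ states and with actions in $A$. Since $C$ is consistent with $\mathcal S_B$, the systems $C^n$ and $B^n$ agree on all words of length at most $\ell$, for $1\le n\le c+1$. By Lem. 3.2, $L(C^n)=L(B^n)$ for these $n$. Hence
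$$L(C^c)=L(B^c)=L(B^{c+1})=L(C^{c+1}).$$
By Lem. 3.1, $c$ is a cutoff of $C$ as well, so $L(C^n)=L(B^n)$ for every $n$. Finally, $N\ge c$, so $C$ passes the test in step 1 and is returned. ∎

This solves Problems 2.1 and 2.2. We add two remarks on the statement.

**Remark 5.3 (A smaller sample).** Most of $\mathcal S_B$ can be discarded. Keep one triple $(wa,c,\mathrm T)$ for each $a\in A'$. For each BP over $A'$ with at most $k$ states that is inconsistent with $\mathcal S_B$, keep one triple that it violates. Counting transition tables shows that at most $|A|+k^{(k+2)|A|+1}$ triples remain. On any extension consistent with $B$, we still have $A_{\mathcal S}=A'$ and $N\ge c$, and the BP chosen in step 1 is consistent with all of $\mathcal S_B$. The proof uses nothing more.

**Remark 5.4 (Minimality of the target).** A minimal output can be promised only under a hypothesis on $B$, such as the minimality also assumed by FIJ. Let $B$ have states $p,q,r$, with $p$ initial, sending $a,b,d$ respectively. Let every sender move to $q$ and every receiver to $r$. Then $B$ is fine and $L(B)=\{\varepsilon\}\cup a\{b,d\}^*$. A minimal BP for this language has two states and sends both $b$ and $d$ from the non-initial one. It is therefore inconsistent with $\{(ab,1,\mathrm T),(ad,1,\mathrm F)\}$, although $B$ is consistent with this sample.

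## 6 Stopping at the First Repetition Is Not Enough

We recall the generator in §5.1 of FIJ (arXiv:2306.14284). It grows a tree of words in stages $n=1,2,\ldots$, annotating each feasible node $w$ with $B^n(w)$. Infeasible nodes are leaves. A feasible node $vx$, with $x$ an action, is a leaf if $B^n(v)=B^n(u)$ for a proper prefix $u$ of $v$. Other nodes receive one child per action.

The resulting sample, which we denote by $\mathcal S^{\mathrm{tree}}_B$, consists of correctly labelled triples whose words are nodes of these trees. We need no further details. The weakness of the rule is that one action after a repetition reveals which states are lit, but not how many processes they hold.

**Theorem 6.1.** *There are inequivalent minimal fine BPs $B_1,B_2$, with two states each, such that $\mathcal S^{\mathrm{tree}}_{B_1}\cup\mathcal S^{\mathrm{tree}}_{B_2}$ is consistent with both. Consequently, no algorithm returns a BP equivalent to $B$ on every consistent extension of $\mathcal S^{\mathrm{tree}}_B$, for all minimal fine $B$.*

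*Proof.* Both BPs have states $p,q$, with $p$ initial, and actions $a,b,d$. They differ only on $d$. We write $(i,j)$ for the configuration with $i$ processes in $p$ and $j$ in $q$, where $i+j=n$.

| Action | Sender | Responses | Successor of $(i,j)$ |
|---|---|---|---|
| $a$ | $p\to p$ | $p\to q,\ q\to p$ | $(j+1,\,i-1)$ |
| $b$ | $q\to q$ | $p\to p,\ q\to p$ | $(n-1,\,1)$ |
| $d$ in $B_1$ | $q\to q$ | $p\to p,\ q\to q$ | $(i,\,j)$ |
| $d$ in $B_2$ | $q\to p$ | $p\to q,\ q\to q$ | $(1,\,n-1)$ |

*Both BPs are fine and minimal.* With one process, only $(1,0)$ is reachable. With $n\ge2$ processes, every reachable configuration is one of
$$I=(n,0),\quad X=(1,n-1),\quad Y=(n-1,1),\quad Z=(2,n-2).$$
Indeed, $a$ exchanges $I$ with $X$ and $Y$ with $Z$, the action $b$ leads to $Y$, and $d$ changes nothing in $B_1$ and leads to $X$ in $B_2$. The state $p$ is always lit. For $n\ge3$, the state $q$ is lit in $X,Y,Z$ and not in $I$. This description does not depend on $n$, so $3$ is a cutoff. One state cannot suffice, since $ab$ is feasible and $b$ is not.

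*They are inequivalent.* For $n\ge2$, the word $abda$ leads $B_1^n$ through $X,Y,Y,Z$ and leads $B_2^n$ through $X,Y,X,I$. For $n=1$ it is infeasible. Hence $abdab\in L(B_1^3)\setminus L(B_2)$.

*The trees stop one action after $d$.* Let $v$ be a feasible word ending in $d$, for any $n$. In $B_1^n$ it reaches the same configuration as $v$ without its last letter. In $B_2^n$ it reaches $X=B_2^n(a)$, and $a$ is a proper prefix of $v$ because only $a$ is enabled initially. In either case a node $vx$ never receives children. So every word in either sample has the form $u$, $ud$ or $udx$, with $u\in\{a,b\}^*$ and $x$ an action.

*The BPs agree on these words for every $n$.* They have the same execution on $u$, and both send $d$ from $q$. Thus they agree on $u$ and on $ud$. If $ud$ is feasible, then $n\ge2$, and both states are lit afterwards: in $B_1$ because both were lit before $d$, and in $B_2$ because the configuration is $X$. So $udx$ is feasible in both.

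The union of the two samples is therefore consistent with both BPs. On this input an algorithm would have to return a BP equivalent to both, which is impossible. ∎

The theorem concerns the generator as defined in that paper. We make no claim about its implementations.

## 7 Conclusion

We showed that fine BPs have computable characteristic sets, from which a single inference algorithm returns a minimal equivalent BP without being told the cutoff. The proof uses only a one-step cutoff test and a length bound on distinguishing words. It also shows that the learned BP agrees with the target for each number of processes separately. The original tree sample does not have this property for any learner, and the sample of §5.1 can replace it.
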